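\documentclass[aps,prd,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Majorana neutrino mass constraints\\ for arbitrarily correlated nuclear matrix elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a closed-form upper bound on the Majorana neutrino mass $m_{\beta\beta}$ from neutrinoless double beta decay searches in any number of isotopes. It needs only the uncertainty of each nuclear matrix element (NME) taken separately. Its coverage is proved without asymptotic approximations, for any experiments with calibrated $p$-values and for any statistical dependence among the NME errors. The nominal level is guaranteed for jointly lognormal errors, and holds in general up to an explicit remainder, below $3\times10^{-5}$ in our applications. For gaussian data and lognormal errors, no other procedure with the same frequentist guarantee has a better median sensitivity. Using a gaussian approximation to the results of KamLAND-Zen, EXO, GERDA, MAJORANA, LEGEND-200 and CUORE, we find one-sided 90\% C.L.\ bounds of 94~meV for ab initio NMEs and of 31--52~meV for five phenomenological approaches. In each case the NMEs are uniformly distributed in their published ranges, with arbitrary correlations.
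\end{abstract}
\maketitle

\section{Introduction}
\label{Sec:Intro}

Neutrinoless double beta decay ($0\nu\beta\beta$),
\begin{equation}
(Z,\,A)\to(Z+2,\,A)+2e^-\ ,
\end{equation}
is the most sensitive known test of the Majorana nature of neutrinos \cite{Review}. If the three light neutrinos mediate it, the half-life of the isotope $i$ obeys
\begin{equation}
\frac{1}{T_i}=G_iM_i^2m_{\beta\beta}^2\ ,\qquad m_{\beta\beta}=\Big|\sum_{k=1}^3U_{ek}^2m_k\Big|\ ,
\label{rate}
\end{equation}
where $G_i$ is a phase-space factor and $M_i$ is the nuclear matrix element (NME). Null searches in $^{136}$Xe, $^{76}$Ge and $^{130}$Te thus constrain a single parameter, but through three poorly known NMEs whose errors are correlated.

Lisi and Marrone \cite{LM}, following \cite{Caldwell,Capozzi21,Biller}, solved the multi-isotope combination at fixed NMEs for quadratic $\Delta\chi^2$ profiles. For fifteen representative calculations they obtained $2\sigma$ bounds between 40.5 and 135.0~meV. They also marginalized the NMEs numerically, with the covariance of one nuclear model \cite{Faessler}, and identified the lack of an agreed joint NME distribution as the obstacle to a complete analysis.

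Since then, the full KamLAND-Zen data set has given bounds of 28--122~meV at 90\% C.L.\ \cite{KLZ}, and a global fit with a parametrized NME covariance has given 86~meV at $2\sigma$ \cite{Capozzi25}. The most recent combination known to us, by Shickele {\em et al.} \cite{Shickele}, reports Bayesian 90\% bounds of 77--132~meV for ab initio NMEs and 30--76~meV for phenomenological ones, with a prior flat in the rate. Its authors caution that their NME bands are not statistically consistent intervals, and defer correlations to future work. These results either follow the NMEs point by point or assume a joint distribution for them. To our knowledge, no combined bound that includes NME errors has a proven coverage.

Here we show that a joint NME distribution is not needed. We construct a bound that uses only single-isotope uncertainties, prove its coverage for any dependence among them, and prove that its sensitivity is optimal in the gaussian case. The derivation draws on known statistical ideas: weighted sums of significances \cite{Cousins}, worst-case correlations \cite{Koch}, convex bounds on sums of dependent variables \cite{Dhaene}, and optimal tests built on the closest pair of hypotheses \cite{GJN}. The new step is to replace the significance curve of each experiment by a supporting line of preassigned slope in the logarithm of the rate. The NME errors then enter linearly, whatever the counting statistics.

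Section~\ref{Sec:Ingr} collects the assumptions and inputs. Section~\ref{Sec:Res} contains the bound, its optimization for null signal, and its application to current data. Section~\ref{Sec:Sum} summarizes the results and their limitations.

\section{Ingredients of the Analysis}
\label{Sec:Ingr}

We describe in turn the notation, the experimental information, the NME uncertainties and the phase space.

\subsection{Notation and units}

As in \cite{LM}, the signal strength is $S_i=1/T_i$ and the factor $g_A^4/m_e^2$ is included in $G_i$. Masses are in meV, half-lives in $10^{26}$~y, and $S_i$ in $10^{-26}$~y$^{-1}$. We write $\xi$ for a standard normal variable, $\varphi$ for its density, $\Phi$ for its distribution function, and $Q=1-\Phi$. Expectation values are denoted by $\langle\cdot\rangle$, and $x_+=\max(x,0)$.

Our bounds are one-sided, with nominal confidence level $\Phi(z)$. We use $z=1.2816$ (90\%) and $z=2$ (97.7\%).

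\subsection{Experimental inputs and parametrizations}
\label{Sec:Exp}

An experiment is described by a data-dependent function $Z_i(S)$, the significance with which it disfavors the rate $S$ as too large. We assume that the experiments are independent and that $Q(Z_i)$ is a valid $p$-value. That is, at the true rate $S_i$,
\begin{equation}
P\left[Z_i(S_i)>x\right]\leq Q(x)\quad\mbox{for all }x\ .
\label{E}
\end{equation}
No shape is assumed for $Z_i$. For example, a counting experiment with known background $b$, expected signal $\mu S$ and $k$ observed events satisfies Eq.~(\ref{E}) with $Q(Z_i(S))=P(N\leq k)$, where $N$ is poissonian with mean $b+\mu S$.

A gaussian measurement with error $s_i$ and (possibly negative) best fit $n_is_i$ has
\begin{equation}
Z_i(S)=S/s_i-n_i\ .
\label{gauss}
\end{equation}
It corresponds to the profile $a_iS^2+b_iS+c_i$ of \cite{LM}, with $a_i=1/s_i^2$ and $b_i=-2n_i/s_i$.

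For the numerical applications we adopt Eq.~(\ref{gauss}), with the parameters in Table~\ref{tab:exp}. The errors follow from the published median sensitivities, $s_i=1/(1.645\,T_{\rm med})$. For KamLAND-Zen \cite{KLZ} and for the joint GERDA, MAJORANA and LEGEND-200 fit \cite{LEGEND}, we fix $n_i$ by requiring $\Delta\chi^2=2.706$ at the published limit $T_{90}$. The minimum is taken over $S\geq0$. For CUORE \cite{CUORE}, whose limit is Bayesian, we equate $\Phi(n_i)$ to the quoted 67\% probability of a stronger limit. The EXO \cite{EXO} coefficients $a_i=0.440$ and $b_i=-0.338$ are taken from \cite{LM} and added to those of KamLAND-Zen.

\begin{table}[t]
\caption{\label{tab:exp} Published limits and median sensitivities, with the corresponding gaussian parameters. The last three rows are used in the analysis.}
\begin{ruledtabular}
\begin{tabular}{lcccr}
Data & $T_{90}$ & $T_{\rm med}$ & $s_i$ & $n_i$\\
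\hline
KamLAND-Zen & 3.8 & 2.4 & 0.253 & $-0.78$\\
EXO & 0.35 & --- & 1.51 & $+0.25$\\
\hline
Xe (KamLAND-Zen + EXO) & --- & --- & 0.250 & $-0.73$\\
Ge (GERDA + MAJORANA + LEGEND-200) & 1.9 & 2.8 & 0.217 & $+0.78$\\
Te (CUORE) & 0.38 & 0.44 & 1.38 & $+0.44$
\end{tabular}
\end{ruledtabular}
\end{table}

Three checks support this reconstruction. It predicts a 22\% probability of a stronger KamLAND-Zen limit, against the quoted 20\%. It gives a Bayesian CUORE limit of 0.37, against the quoted 0.38. Applied to the 2022 KamLAND-Zen release ($T_{90}=2.3$, $T_{\rm med}=1.5$ \cite{KLZ22}), it gives $S<0.568$ at $\Delta\chi^2=4$, against 0.576 from the profile in \cite{LM}. We have no such check for Ge, where the counts are few and Eq.~(\ref{gauss}) is least accurate.

\subsection{Landscape of nuclear matrix elements}
\label{Sec:NME}

Let $\overline M_i$ be a central value and $\delta_i=\ln(\overline M_i/M_i)$ its error. Our only assumption on the NMEs concerns each isotope separately. For a known $\sigma_i\geq0$,
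\begin{equation}
\langle f(\delta_i)\rangle\leq\langle f(\sigma_i\xi)\rangle\quad\mbox{for all nondecreasing convex }f\ .
\label{N}
\end{equation}
Nothing is assumed about the joint distribution of the $\delta_i$.

The probabilities can be read in two ways. In the {\em averaged} reading, $\overline M_i$ is fixed and a distribution is assigned to $M_i$, as in \cite{CH}. In the {\em frequentist} reading, $M_i$ is fixed and $\overline M_i$ is a fluctuating estimate, which is the model behind a $\chi^2$ penalty. In both cases Eq.~(\ref{E}) and the independence of the experiments are understood at given $M_i$ and $\overline M_i$.

Equation~(\ref{N}) holds for lognormal errors of width up to $\sigma_i$. For $\sigma_i=0$ it reduces to the plain inequality $M_i\geq\overline M_i$. It also holds if $M_i$ is uniform in a range $[M_i^-,M_i^+]$, as assumed in \cite{Shickele}, with
\begin{equation}
\overline M_i=\sqrt{M_i^-M_i^+}\ ,\qquad\sigma_i=\sqrt{\pi/32}\,\ln(M_i^+/M_i^-)\ .
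\label{range}
\end{equation}

To prove the last statement, write $M_i=M_i^-+U(M_i^+-M_i^-)$ with $U$ uniform in $[0,1]$, and let $h=\frac12\ln(M_i^+/M_i^-)$, so that $\sigma_i=h\sqrt{\pi/8}$. Concavity of the logarithm gives $\delta_i\leq V=h(1-2U)$. Nondecreasing convex functions are limits of constants plus positive combinations of the functions $(x-a)_+$. It therefore suffices to show that
\begin{equation}
K(a)=\langle(\sigma_i\xi-a)_+\rangle-\langle(V-a)_+\rangle\geq0\ .
\end{equation}
The function $K$ is even, with $K(0)=\sigma_i/\sqrt{2\pi}-h/4=0$ and $K'(0)=0$. Both $K$ and $K'$ vanish at infinity. The second derivative is the gaussian density minus the uniform one, and has the sign sequence $(+,-,+)$ for $a>0$. Hence $K'$ is first positive and then negative, and $K\geq0$.

Table~\ref{tab:ranges} lists the NME ranges compiled in \cite{Shickele}, where the original calculations are referenced. All except MR-CDFT include the short-range term. The fifteen fixed NME sets of \cite{LM} appear in Table~\ref{tab:fixed}.

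\begin{table}[t]
\caption{\label{tab:ranges} NME ranges from Table~I of \cite{Shickele}, and widths from Eq.~(\ref{range}). The last row is the ab initio calculation.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Method & $M_{\rm Xe}$ & $M_{\rm Ge}$ & $M_{\rm Te}$ & $\sigma_{\rm Xe}$ & $\sigma_{\rm Ge}$ & $\sigma_{\rm Te}$\\
\hline
IBM & 3.72--4.68 & 6.89--8.49 & 4.59--5.82 & 0.072 & 0.065 & 0.074\\
pnQRPA & 3.29--4.75 & 6.21--9.02 & 4.64--6.94 & 0.115 & 0.117 & 0.126\\
NSM & 3.07--4.10 & 3.86--5.03 & 3.83--5.12 & 0.091 & 0.083 & 0.091\\
MR-CDFT & 2.27--5.06 & 2.37--6.34 & 2.89--6.02 & 0.251 & 0.308 & 0.230\\
GCF & 1.98--2.91 & 2.43--3.79 & 2.51--3.73 & 0.121 & 0.139 & 0.124\\
\hline
VS-IMSRG & 1.08--1.90 & 2.09--3.09 & 1.52--2.40 & 0.177 & 0.123 & 0.143
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Phase space}

We keep the values used in \cite{LM}, based on \cite{Deppisch}, and neglect their errors:
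\begin{equation}
(G_{\rm Xe},\,G_{\rm Ge},\,G_{\rm Te})=(14.78,\ 2.40,\ 14.42)\times10^{-6}\ .
\end{equation}

\section{Constraints on the Majorana neutrino mass}
\label{Sec:Res}

We first derive a family of valid bounds, and then select the member that performs best when there is no signal. Current data are discussed afterwards, first at fixed NMEs and then with NME uncertainties.

\subsection{Upper bound for arbitrary correlations}
\label{Sec:Bound}

Choose $z>0$ and a weight $\rho_i>0$ for each experiment, independently of the data (and of $\overline M_i$, in the frequentist reading). Define
\begin{equation}
D=\sum_i\rho_i^2\ ,\qquad t=2\sum_i\rho_i^2\sigma_i\ ,\qquad B_i=\sup_{S>0}\left[\rho_i\ln S-Z_i(S)\right]\ .
\label{defs}
\end{equation}
The data enter only through the numbers $B_i$. The upper bound $m_{\rm up}$ is given by
\begin{equation}
\ln m_{\rm up}^2=\frac1D\left\{\sum_i\rho_i\left[B_i-\rho_i\ln(G_i\overline M_i^2)\right]+z\sqrt{D+t^2}\right\}\ .
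\label{main}
\end{equation}
Our main result is that, under Eqs.~(\ref{E}) and (\ref{N}), for every true $m_{\beta\beta}$ and every joint distribution of the NME errors,
\begin{equation}
P(m_{\beta\beta}>m_{\rm up})\leq Q(z)+\epsilon\ ,\qquad
\epsilon=\frac{1}{\sqrt{2\pi}}\left(\frac{t}{\sqrt D}\right)^3\frac{\varphi(\lambda)}{\lambda^4}\ ,\qquad
\lambda=\frac{z\sqrt{D+t^2}}{t}\ .
\label{cover}
\end{equation}
The remainder $\epsilon$ can be dropped if $t=0$. It can also be dropped if the $\delta_i$ are jointly gaussian with zero means and standard deviations $\sigma_i$, whatever their correlation matrix.

For the proof we may take $m_{\beta\beta}>0$. The definition of $B_i$ and Eq.~(\ref{rate}) imply, for any data,
\begin{equation}
Z_i(S_i)\geq\rho_i\left[\ln m_{\beta\beta}^2+\ln(G_i\overline M_i^2)-2\delta_i\right]-B_i\ .
\end{equation}
Multiply by $\rho_i$, sum over $i$, and use Eq.~(\ref{main}). The result is
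\begin{equation}
D\ln\frac{m_{\beta\beta}^2}{m_{\rm up}^2}\leq X+Y-c\ ,
\end{equation}
where
\begin{equation}
X=\sum_i\rho_iZ_i(S_i)\ ,\qquad Y=2\sum_i\rho_i^2\delta_i\ ,\qquad c=z\sqrt{D+t^2}\ .
\end{equation}
The bound can thus fail only if $X+Y>c$. At given NME errors the terms of $X$ are independent, and each is stochastically no larger than $\rho_i\xi$ by Eq.~(\ref{E}). Therefore $X$ is stochastically no larger than $\sqrt D\,\xi$, and
\begin{equation}
P(m_{\beta\beta}>m_{\rm up})\leq\left\langle\Phi\!\left(\frac{Y-c}{\sqrt D}\right)\right\rangle\ .
\label{cond}
\end{equation}

If $t=0$, then $Y\leq0$ and the right-hand side is at most $Q(z)$. If the $\delta_i$ are jointly gaussian, then $Y$ is a centered gaussian with variance $v\leq t^2$, by the Cauchy--Schwarz inequality. The right-hand side is then $Q(c/\sqrt{D+v})\leq Q(z)$.

For general dependence we introduce
\begin{equation}
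g(x)=\left\{\begin{array}{ll}\Phi(x)&\mbox{for }x\leq0\ ,\\ \frac12+\varphi(0)\,x&\mbox{for }x>0\ .\end{array}\right.
\end{equation}
This function is increasing and convex. Integrating $1-x^2/2\leq\varphi(x)/\varphi(0)\leq1$ gives
\begin{equation}
\Phi(x)\leq g(x)\leq\Phi(x)+\frac{\varphi(0)}{6}\,x_+^3\ .
\label{sandwich}
\end{equation}
Terms with $\sigma_i=0$ have $\delta_i\leq0$, so removing them can only increase $Y$. The rest of $Y$ is the average of the variables $t\delta_i/\sigma_i$ with coefficients $p_i=2\rho_i^2\sigma_i/t$, which sum to one. Convexity of $g$, followed by Eq.~(\ref{N}), yields
\begin{equation}
\left\langle g\!\left(\frac{Y-c}{\sqrt D}\right)\right\rangle
\leq\sum_ip_i\left\langle g\!\left(\frac{t\delta_i/\sigma_i-c}{\sqrt D}\right)\right\rangle
\leq\left\langle g\!\left(\frac{t\xi-c}{\sqrt D}\right)\right\rangle\ .
\end{equation}
At this point the joint distribution has disappeared. By Eq.~(\ref{sandwich}), the last expression is at most
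\begin{equation}
Q(z)+\frac{\varphi(0)}{6}\left(\frac{t}{\sqrt D}\right)^3\langle(\xi-\lambda)_+^3\rangle\ .
\end{equation}
Finally,
\begin{equation}
\langle(\xi-\lambda)_+^3\rangle\leq\varphi(\lambda)\int_0^\infty x^3e^{-\lambda x}dx=\frac{6\,\varphi(\lambda)}{\lambda^4}\ ,
\end{equation}
which completes the proof of Eq.~(\ref{cover}).

Several experiments may share an isotope, since equal $\delta_i$'s are one of the allowed dependences. If the errors are jointly gaussian with a known covariance $C_{ij}$, the same proof allows $t^2$ in Eq.~(\ref{main}) to be replaced by $4\sum_{ij}\rho_i^2\rho_j^2C_{ij}$.

\subsection{Optimal weights for null signal}
\label{Sec:Opt}

For the gaussian form of Eq.~(\ref{gauss}), the supremum in Eq.~(\ref{defs}) is reached at $S=\rho_is_i$, and $B_i=\rho_i\ln(\rho_is_i)-\rho_i+n_i$. Setting $r_i=G_i\overline M_i^2/s_i$, we get
\begin{equation}
\ln m_{\rm up}^2=\frac1D\left\{\sum_i\left[\rho_i^2\ln\frac{\rho_i}{r_i}+\rho_in_i\right]-D+z\sqrt{D+t^2}\right\}\ .
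\label{mainG}
\end{equation}
This bound is valid for any weights. To choose them, treat $t$ as a free parameter and let
\begin{equation}
\tilde r_i=r_ie^{-2\sigma_it}\ ,\qquad\tilde r^2=\sum_i\tilde r_i^2\ ,\qquad\tilde\sigma=\sum_i\frac{\tilde r_i^2}{\tilde r^2}\,\sigma_i\ .
\end{equation}
Then solve the single equation
\begin{equation}
t=2\tilde\sigma\,(z^2-t^2)\ ,
\label{teq}
\end{equation}
which has a root in $[0,z)$ by continuity, and set
\begin{equation}
\rho_i=\sqrt{z^2-t^2}\;\frac{\tilde r_i}{\tilde r}\ ,\qquad m_0^2=\frac{\sqrt{z^2-t^2}}{\tilde r}\ .
\label{weights}
\end{equation}
These weights do not involve the observed $n_i$. They give $D=z^2-t^2$ and $2\sum_i\rho_i^2\sigma_i=t$, consistently with Eq.~(\ref{defs}). Since $\rho_i=r_im_0^2e^{-2\sigma_it}$, we have $\sum_i\rho_i^2\ln(\rho_i/r_i)=D\ln m_0^2-t^2$, and Eq.~(\ref{mainG}) reduces to
\begin{equation}
m_{\rm up}=m_0\exp\left(\frac{\tilde n}{2\sqrt{z^2-t^2}}\right)\ ,\qquad\tilde n=\sum_i\frac{\tilde r_i}{\tilde r}\,n_i\ .
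\label{simple}
\end{equation}
The factor $m_0$ is the median sensitivity, and the exponential accounts for the observed fluctuations. The fractions $w_i=\rho_i^2/D$ measure the impact of each isotope, since $\partial\ln m_{\rm up}/\partial\ln\overline M_i=-w_i$ at fixed weights. Unlike the criterion of equal $\Delta\chi^2$ shares in \cite{LM}, they remain defined when the best fit is nonzero.

The quantity $m_0$ is also the largest $\Delta\chi^2=z^2$ bound that null data ($n_i=0$) can give, over all NME correlation matrices. Indeed, any such matrix can be written as $LL^T$, where the rows of $L$ have unit length. With $\delta_i=\sigma_i(Ly)_i$ and penalty $|y|^2$, one has $\delta_i\leq\sigma_i|y|$, and so
\begin{equation}
\Delta\chi^2(m_{\beta\beta})\geq\min_{u\geq0}\left[m_{\beta\beta}^4\sum_ir_i^2e^{-4\sigma_iu}+u^2\right]\ ,
\end{equation}
with equality for full correlation. The minimum is strictly increasing in $m_{\beta\beta}$, and the bracket is strictly convex in $u$. At $m_{\beta\beta}=m_0$ the bracket is stationary at $u=t$, where it equals $z^2$. This proves the claim, and shows that $m_0$ and $t$ are unique.

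We now show that the sensitivity cannot be improved. Consider gaussian data and jointly gaussian $\delta_i$, in the frequentist reading. Fix any reference point $M_i^0$ in the landscape, and compute $t$, $\rho_i$ and $m_0$ with $M_i^0$ in place of $\overline M_i$. Suppose that $m_{\beta\beta}=0$ and $M_i=M_i^0$. Then:
\begin{itemize}
\item[(a)] The bound in Eq.~(\ref{mainG}) has median $m_0$ for every correlation matrix.
\item[(b)] Any bound $m'$ with coverage at least $\Phi(z)$ for all masses, NMEs and correlation matrices has median at least $m_0$ when the errors are fully correlated.
\end{itemize}

For (a), inserting $\overline M_i=M_i^0e^{\delta_i}$ in Eq.~(\ref{mainG}) gives $\ln(m_{\rm up}^2/m_0^2)=(\sum_i\rho_in_i-Y)/D$, which is a centered gaussian variable.

For (b), take any $0<m_1<m_0$ and compare two hypotheses, both with fully correlated errors:
\begin{equation}
H_0:\ m_{\beta\beta}=0,\ \ M_i=M_i^0\ ;\qquad H_1:\ m_{\beta\beta}=m_1,\ \ M_i=M_i^0e^{-\sigma_it}\ .
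\end{equation}
In both cases $\ln(\overline M_i/M_i^0)=\sigma_i\eta$ for a single variable $\eta$, and the observations $(n_i,\eta)$ are independent gaussians of unit variance. Their means are zero under $H_0$ and $(\rho_im_1^2/m_0^2,\,-t)$ under $H_1$. The two mean vectors are separated by a distance
\begin{equation}
d=\sqrt{D\,m_1^4/m_0^4+t^2}<z\ .
\end{equation}
Coverage requires $P(m'<m_1|H_1)\leq Q(z)$. By the Neyman--Pearson lemma, an event with probability at most $Q(z)$ under one such gaussian has probability at most $Q(z-d)$ under the other. Thus $P(m'<m_1|H_0)\leq Q(z-d)<1/2$, and (b) follows by letting $m_1\to m_0$.

In the applications below we use the averaged reading, where the weights may be computed directly at $\overline M_i$.

\subsection{Combination of Xe, Ge, Te constraints at fixed NMEs}
\label{Sec:Fixed}

For $\sigma_i=0$ one has $t=0$, and Eq.~(\ref{simple}) becomes
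\begin{equation}
m_{\rm up}^2=\frac{z}{\tilde r}\,e^{\tilde n/z}\ .
\label{fixed}
\end{equation}
This bound holds for all NMEs at least as large as the assumed ones. Table~\ref{tab:fixed} reports it for the fifteen sets of \cite{LM}. The results span
\begin{equation}
m_{\rm up}\in[26,\,107]~{\rm meV}\ \ (90\%\ {\rm C.L.})\ ,\qquad m_{\rm up}\in[34,\,126]~{\rm meV}\ \ (z=2)\ .
\end{equation}

\begin{table}[t]
\caption{\label{tab:fixed} Bounds on $m_{\beta\beta}$/meV from Eq.~(\ref{fixed}), for the NME sets of \cite{LM}. Here $\tilde r$ is in units of $10^{-4}$~meV$^{-2}$. The last column gives the $2\sigma$ bounds of \cite{LM}.}
\begin{ruledtabular}
\begin{tabular}{rlcccrrrrr}
& Model & $M_{\rm Xe}$ & $M_{\rm Ge}$ & $M_{\rm Te}$ & $\tilde r$ & $\tilde n$ & 90\% & $z=2$ & Ref.~\cite{LM}\\
\hline
1 & SM & 2.28 & 2.89 & 2.76 & 3.31 & $-0.35$ & 54.2 & 71.2 & 83.5\\
2 & & 2.45 & 3.07 & 2.96 & 3.81 & $-0.36$ & 50.4 & 66.2 & 77.9\\
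3 & & 1.63 & 3.37 & 1.79 & 2.04 & $-0.01$ & 79.0 & 98.8 & 104.5\\
4 & & 1.76 & 3.57 & 1.93 & 2.34 & $-0.03$ & 73.1 & 91.7 & 97.4\\
5 & & 2.39 & 2.66 & 3.16 & 3.62 & $-0.39$ & 51.2 & 67.5 & 81.2\\
\hline
6 & QRPA & 1.55 & 5.09 & 1.37 & 3.20 & $+0.40$ & 74.0 & 87.3 & 88.0\\
7 & & 2.91 & 5.26 & 4.00 & 6.10 & $-0.09$ & 44.3 & 56.0 & 61.4\\
8 & & 2.72 & 4.85 & 4.67 & 5.58 & $-0.03$ & 47.4 & 59.5 & 66.2\\
9 & & 1.11 & 3.12 & 2.90 & 1.57 & $+0.44$ & 107.4 & 126.1 & 135.0\\
10 & & 1.18 & 3.40 & 3.22 & 1.87 & $+0.47$ & 99.4 & 116.3 & 124.7\\
\hline
11 & EDF & 4.20 & 4.60 & 5.13 & 11.04 & $-0.41$ & 29.0 & 38.4 & 46.2\\
12 & & 4.77 & 5.55 & 6.41 & 14.53 & $-0.36$ & 25.8 & 33.9 & 40.5\\
13 & & 4.24 & 6.04 & 4.89 & 11.64 & $-0.30$ & 29.5 & 38.4 & 44.1\\
\hline
14 & IBM & 3.25 & 5.14 & 3.96 & 7.09 & $-0.22$ & 39.0 & 50.3 & 56.5\\
15 & & 3.40 & 6.34 & 4.15 & 8.35 & $-0.09$ & 37.9 & 47.9 & 51.9
\end{tabular}
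\end{ruledtabular}
\end{table}

Comparisons with earlier bounds require care with conventions. Let $x=\tilde n/z$. The prescription $\Delta\chi^2=z^2$ replaces $e^x$ in Eq.~(\ref{fixed}) by $x+\sqrt{1+x^2}$ for $x\leq0$, and by $1+x$ for $x\geq0$. At $z=2$ the resulting masses agree with ours to about 1\%. The improvement over the $2\sigma$ bounds of \cite{LM}, seen in all fifteen cases, is therefore due to the newer data.

Our 90\% bounds are also lower than the 28--122~meV of \cite{KLZ}, but this is largely because they are one-sided. The customary threshold $\Delta\chi^2=2.706$ corresponds to $z=1.645$, for which we find 30--117~meV. As with any one-sided construction, coverage presumes that an upper bound is quoted whatever the data show \cite{FC}.

\subsection{Combination of Xe, Ge, Te constraints with NME uncertainties}
\label{Sec:Unc}

We now let each NME be uniform in its range of Table~\ref{tab:ranges}, with arbitrary dependence among isotopes. Table~\ref{tab:res} gives the results of Eqs.~(\ref{teq})--(\ref{simple}). The remainder $\epsilon$ is largest for MR-CDFT at 90\% C.L., where it is $2\times10^{-5}$.

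\begin{table}[t]
\caption{\label{tab:res} Median sensitivities $m_0$ and bounds $m_{\rm up}$ (in meV) for uniformly distributed, arbitrarily correlated NMEs. The last column uses no NME distribution and assumes only $M_i\geq M_i^-$.}
\begin{ruledtabular}
\begin{tabular}{lrrrrrrrr}
& \multicolumn{4}{c}{90\% C.L.} & \multicolumn{3}{c}{$z=2$} & 90\% C.L.\\
Method & $t$ & $\tilde n$ & $m_0$ & $m_{\rm up}$ & $t$ & $m_0$ & $m_{\rm up}$ & $M_i\geq M_i^-$\\
\hline
IBM & 0.22 & $-0.10$ & 32.3 & 31.1 & 0.52 & 40.8 & 39.8 & 34.6\\
pnQRPA & 0.35 & $-0.04$ & 33.9 & 33.4 & 0.79 & 43.6 & 43.1 & 39.3\\
NSM & 0.28 & $-0.36$ & 40.5 & 35.1 & 0.65 & 51.5 & 46.9 & 40.3\\
MR-CDFT & 0.63 & $-0.41$ & 46.1 & 38.4 & 1.24 & 63.7 & 55.8 & 53.5\\
GCF & 0.37 & $-0.35$ & 60.4 & 52.4 & 0.82 & 77.8 & 70.6 & 62.3\\
\hline
VS-IMSRG & 0.46 & $-0.09$ & 97.5 & 94.1 & 0.97 & 128.0 & 125.9 & 119.9
\end{tabular}
\end{ruledtabular}
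\end{table}

The ab initio case at 90\% C.L.\ serves as a worked example. For (Xe, Ge, Te) one has $r_i=(1.213,\,0.714,\,0.381)\times10^{-4}$. Equation~(\ref{teq}) is solved by $t=0.460$, with $\tilde\sigma=0.161$ and $\tilde r=1.258\times10^{-4}$. Then $D=1.431$, $\rho_i=(0.98,\,0.61,\,0.32)$, $m_0=97.5$ and $\tilde n=-0.086$. In summary,
\begin{equation}
m_{\beta\beta}<94~{\rm meV}\ \ (\mbox{ab initio})\ ,\qquad m_{\beta\beta}<31\mbox{--}52~{\rm meV}\ \ (\mbox{phenomenological})\ ,
\label{final}
\end{equation}
at 90\% C.L., where the interval reflects only the choice among five methods.

Each nuclear method thus yields a single bound at a stated confidence level, in place of a band. With the same NME ranges, the weak ends of the bands in \cite{Shickele} are 132 and 76~meV (118 and 72~meV with a logarithmic prior). The reduction to 94 and 52~meV has two sources. The first is the use of a one-sided frequentist construction, which by itself gives the 120 and 62~meV in the last column of Table~\ref{tab:res}. The second is the inclusion of the NME distributions, which Eq.~(\ref{cover}) permits without knowledge of their correlations.

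The reduction does not come from more constraining experimental inputs. Equation~(\ref{fixed}) with $z=1.645$ gives 77--136~meV across the ab initio ranges, close to the 77--132~meV of \cite{Shickele}. We do not claim a numerical improvement on the 86~meV of \cite{Capozzi25}, which refers to a different NME distribution.

In the ab initio case the isotope fractions are $w_i=(0.67,\,0.26,\,0.07)$. The deficit in Xe and the excesses in Ge and Te nearly cancel, leaving the bound within 4\% of the median sensitivity. Xe alone would give a lower observed bound but a worse sensitivity (108~meV), and the isotopes cannot be selected after seeing the data. Ignorance of the correlations costs little: assuming independent lognormal errors, at the same weights, would lower the bound by only 1.5\%.

The approximate experimental inputs matter more. From Eq.~(\ref{mainG}),
\begin{equation}
\frac{\partial\ln m_{\rm up}}{\partial n_i}=\frac{\rho_i}{2D}=(0.34,\ 0.21,\ 0.11)\ ,
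\end{equation}
so that an error of 0.3 in $n_{\rm Ge}$, for instance, would shift the ab initio bound by about 6\%.

\section{Conclusions and perspectives}
\label{Sec:Sum}

A multi-isotope bound on $m_{\beta\beta}$ can include NME uncertainties without a joint NME distribution. Equation~(\ref{main}) provides such a bound in closed form, and Eq.~(\ref{cover}) guarantees its coverage for any counting statistics and any dependence among the NME errors. For gaussian data the choice of weights reduces to one scalar equation. If the NME errors are also lognormal, the resulting median sensitivity is the best compatible with frequentist coverage for all correlations. For upper bounds, this removes the obstacle identified in \cite{LM}.

The numbers in Eq.~(\ref{final}) have a more limited status than these general results. They were evaluated by hand from a gaussian reconstruction of published results, and inherit the coverage guarantee only to the extent that this reconstruction satisfies Eq.~(\ref{E}). They are also conditional on the quoted NME ranges, which need not exhaust the theoretical errors. Optimality is not claimed for uniform ranges, for which Eq.~(\ref{range}) is conservative.

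Both limitations can be addressed without changing the method. If the collaborations release one-sided $p$-value curves as functions of $1/T_i$, the $B_i$ follow from Eq.~(\ref{defs}) and the gaussian approximation is no longer needed. On the nuclear side, an improved error estimate for any one isotope can be used as soon as it is available, without waiting for covariances with the others.

\end{document}
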